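# Early-stopped orthogonal $L^2$-boosting competes with best subset selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a lower sparse eigenvalue of the design. We prove that after $O(s/\varphi)$ steps, orthogonal matching pursuit fits any response at least as well as the best $s$-variable model, with a quadratic margin. There is no multiplicative or additive loss and no logarithmic factor, and the order $s/\varphi$ is optimal. We deduce oracle inequalities with leading constant one, for both the empirical and the population risk, for sequential stopping rules that need no estimate of the noise level. This strengthens Stankewitz's optimal adaptation theorem. The auxiliary noise estimator, the beta-min condition and the $\ell^1$ condition on the covariance are removed. The rate improves to the minimax rate $s\log(ep/s)/n$, in the whole range $s\log(ep/s)\le cn$. Coefficient decay of every order $\gamma>1/2$ is covered.

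## 1. Setting and previous results

Let $g_1,\dots,g_p$ be unit vectors in a real Hilbert space, and let $y$ be a vector in that space. Write $G\beta=\sum_j\beta_jg_j$, and let $P_J$ be the orthogonal projection onto $\operatorname{span}\{g_j:j\in J\}$. In regression, the space is $\mathbb R^n$ with $\langle a,b\rangle_n=n^{-1}\sum_i a_ib_i$, the $g_j$ are the normalised columns of the design, and $y$ is the response. A vector $\beta$ is *$s$-sparse* if it has at most $s$ nonzero entries. Put
$$\varphi(k)=\min\{\|Ga\|^2: |a|_2=1,\ a\text{ is }k\text{-sparse}\}\le 1 .$$

Given sets $\emptyset=J_0\subseteq J_1\subseteq\cdots$ with $|J_m|\le m$, define
$$F_m=P_{J_m}y,\qquad r_m=y-F_m,\qquad R_m=\|r_m\|^2,\qquad \lambda_m=\max_j|\langle r_m,g_j\rangle| .$$
We call this a *greedy path* if
$$R_m-R_{m+1}\ge\lambda_m^2\qquad\text{for all }m\ge0. \tag{1}$$
Orthogonal matching pursuit (OMP, or orthogonal $L^2$-boosting) adds an index attaining $\lambda_m$, so it satisfies (1). Forward stepwise regression minimises $R_{m+1}$, so it does too. All our upper bounds hold for every greedy path.

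**The theorem we improve.** Stankewitz [20] stops OMP when $R_m\le\hat\sigma^2+C m\log(p)/n$. His Theorem 1.8 treats linear models with subgaussian design and noise whose design covariance satisfies $\lambda_{\min}(\Gamma)\ge c_\lambda>0$. It gives population risk $O(s\log(p)/n)$ for $s$-sparse coefficients, and $O((\log(p)/n)^{1-1/(2\gamma)})$ for coefficients with decay of order $\gamma\ge1$. Ing [11] had obtained these rates by non-sequential model selection. The theorem also requires:

- an estimator $\hat\sigma^2$ of $\|\varepsilon\|_n^2$ that already attains the target rate, which the scaled Lasso supplies for Gaussian designs;
- a uniform bound on $|\Gamma_J^{-1}\Gamma_{J,k}|_1$;
- in the $s$-sparse case, a bounded signal, nonzero coefficients bounded away from zero, and $s=o((n/\log p)^{1/3})$.

The range $1/2<\gamma<1$ is left open in [20, §2.3].

**Other data-driven rules.** Kueck, Luo, Spindler and Wang [13] use a residual-ratio rule that needs neither a noise estimator nor a beta-min condition; see also [15]. Under upper and lower sparse eigenvalue bounds, they obtain the rate $s\log(p\vee n)\log(n)/n$ with $O(s\log n)$ iterations. Kozbur [12] obtains $O(s\log(p)/n)$ for forward regression under a lower sparse eigenvalue bound alone. His threshold depends on $\varphi$ and on the noise, and the cited version bounds the model size by $O(s\varphi^{-5})$.

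**Deterministic results.** OMP comes within $\epsilon$ of the best $s$-term squared error after $O((s/\varphi)\log(\|y\|^2/\epsilon))$ steps [16, 18]. The analyses in [23, 6, 19] replace this logarithm by that of a two-sided restricted condition number, but lose a constant factor or an additive term in the error. Axiotis and Sviridenko [2] reach sparsity $O(s/\varphi)$ with additive error $\epsilon$, using a different, randomised algorithm.

For convex estimators, sharp oracle inequalities and the rate $s\log(ep/s)/n$ are known [3], and the rate is attainable with unknown variance [8]. To my knowledge, neither was known for a greedy path with data-driven stopping, and Theorem 1 below is also new.

## 2. Results

Throughout, $s$ and $q$ are positive integers. One should think of $q\approx s/\varphi$.

### 2.1 A Lebesgue inequality with constant one

**Theorem 1.** *Suppose $s\le q\,\varphi(37q)$. For every $y$, every greedy path, every $s$-sparse $\beta$ and every $m\ge36q$,*
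$$\|y-F_m\|^2+\tfrac19\|F_m-G\beta\|^2\le\|y-G\beta\|^2 .$$

Lower bounds of order $s/\varphi$ on the number of steps are known [10, 19], and §3.3 gives a short example. Theorem 1 therefore closes the logarithmic gap between the upper and lower bounds for OMP.

### 2.2 The stopping rules

Fix a constant $A>0$ and put
$$\ell(t)=t\log\frac{e(p+t)}t,\quad \ell(0)=0,\qquad \operatorname{pen}(m)=\frac{A\ell(m)}n,\qquad \operatorname{crit}(m)=R_m\,e^{\operatorname{pen}(m)} .$$
For $1\le s\le p$ we have $s\log(ep/s)\le\ell(s)\le2s\log(ep/s)$. Let $\bar m$ be the largest integer with $\operatorname{pen}(\bar m)\le1$.

Let $Z_k(m)$ be the sum of the $k$ largest of the numbers $\langle r_m,g_j\rangle^2$, or of all of them if $k>p$. OMP computes these numbers anyway. Define the *patience* $w_m$ in one of two ways:

- **Rule I:** $w_m=1$.
- **Rule II:** $w_m=\max\big(\{1\}\cup\{1\le k\le\bar m: Z_k(m)>\operatorname{pen}(k)R_m\}\big)$.

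After $N$ steps, let $m_N$ be the smallest minimiser of $\operatorname{crit}$ on $\{0,\dots,N\}$. **Halt at the first $N$ such that $N\ge m_N+w_{m_N}$ or $N=\bar m$, and return $\tau=m_N$.**

Both rules use only the iterations already computed. They are invariant under rescaling of $y$, and they do not take $s$ or $\varphi$ as input. Rule I halts as soon as the criterion fails to decrease, so it is a residual-ratio rule like that of [13]. The criterion is of extended-BIC type [5], with the penalty shape of [4]. The use of sorted correlations is suggested by Slope; see [3].

The remainder terms below involve
$$\theta=q\operatorname{pen}(1)\quad\text{for Rule I},\qquad\qquad \theta=\frac qs\operatorname{pen}(s)\quad\text{for Rule II}. \tag{2}$$
For $q\approx s/\varphi$, these are of order $\dfrac{s\log (ep)}{\varphi n}$ and $\dfrac{s\log(ep/s)}{\varphi n}$ respectively.

### 2.3 Sharp oracle inequalities

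First let the data be $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$, scaled so that $\Gamma=\mathbb E XX^\top$ has unit diagonal. No linear model is assumed. We assume only that
$$\|h\|_{\psi_2}\le K\|h\|_{L^2}\qquad\text{for every }h\in\operatorname{span}(X^{(1)},\dots,X^{(p)},Y), \tag{3}$$
where $\|\cdot\|_{\psi_2}$ is the subgaussian norm. For Gaussian data $K$ is an absolute constant, whatever the covariance.

Let $\Phi(k)$ be the smallest $k$-sparse eigenvalue of $\Gamma$. Let $\hat\beta$ be a coefficient vector of $F_\tau$ in the original columns, supported in $J_\tau$. Put
$$L(\beta)=\mathbb E(Y-\beta^\top X)^2,\qquad L_s=\min_{\beta\ s\text{-sparse}}L(\beta),\qquad L^*=\min_\beta L(\beta).$$

**Theorem 2 (population risk).** *There are constants $A_0$ and $C$, depending only on $K$, with the following property. Let $A\ge A_0$, $2s\le q\,\Phi(38q)$, $\theta\le1/42$ and $1\le x\le n/A$. For either rule, with probability at least $1-2e^{-x}$,*
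$$\Big(1+\tfrac13\operatorname{pen}(\tau)\Big)L(\hat\beta)\le\Big(1+44\,\theta+\frac{Cx}n\Big)L_s . \tag{4}$$
*Rule I computes $N\le\tau+1$ iterations. For Rule II, if also $A\ge A_0\lambda_{\max}(\Gamma)$ and $L^*>0$, then on the same event*
$$\ell(N)\le2\ell(\tau)+\ell(1)+x+n\,\frac{L(\hat\beta)-L^*}{L^*}. \tag{5}$$

Write $f^*=\mathbb E(Y\mid X)$ and $f_\beta=\beta^\top X$. Then (4) implies
$$\|f_{\hat\beta}-f^*\|_{L^2}^2\le\min_{\beta\ s\text{-sparse}}\|f_\beta-f^*\|_{L^2}^2+\Big(44\,\theta+\frac{Cx}n\Big)L_s .$$

Next consider a fixed design and $y=f+\varepsilon$, with $f\in\mathbb R^n$ arbitrary. Let the $\varepsilon_i$ be independent with $\mathbb Ee^{u\varepsilon_i}\le e^{u^2\bar\sigma^2/2}$ for all real $u$. Put
$$\sigma^2=\mathbb E\|\varepsilon\|_n^2>0,\qquad \kappa=\bar\sigma^2/\sigma^2,\qquad \Delta_s^2=\min_{\beta\ s\text{-sparse}}\|f-G\beta\|_n^2 .$$

**Theorem 3 (empirical risk).** *Let $A\ge1000\kappa$, $s\le q\,\varphi(38q)$, $\theta\le1/42$ and $1\le x\le n/A$. For either rule, with probability at least $1-e^{-x}-2e^{-cn/\kappa^2}$, where $c>0$ is absolute,*
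$$\|F_\tau-f\|_n^2+\frac{\sigma^2}{20}\operatorname{pen}(\tau)\le\Delta_s^2+105\,\theta\,(\sigma^2+\Delta_s^2)+\frac{198\,\bar\sigma^2x}n .$$

### 2.4 Consequences in the model of Stankewitz

Let $Y=X^\top\beta^*+\varepsilon$. From [20] we keep only the following assumptions:

- Given $X$, the noise is centred subgaussian with parameter $\bar\sigma^2$. Its variance is $\sigma^2=\operatorname{Var}\varepsilon>0$.
- $X$ is a centred subgaussian vector with parameter $\rho^2$ and unit variances.
- $\lambda_{\min}(\Gamma)\ge c_\lambda>0$.

Let $t_k=\sum_{j>k}(\beta^*_{(j)})^2$, where the coefficients are ordered by decreasing absolute value.

**Corollary 4.** *Use Rule II with $A$ large enough in terms of $\rho$, $c_\lambda$ and $\bar\sigma/\sigma$. There are $c,C>0$, depending only on these three quantities and on $A$, such that the following holds. For every $s\ge1$ with $\ell(s)\le cn$, with probability at least $1-2e^{-\ell(s)}\ge1-1/p$,*
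$$\|f_{\hat\beta}-f^*\|_{L^2}^2+\frac{\sigma^2\ell(N)}n\le C\Big(t_s+\frac{\sigma^2\ell(s)}n\Big). \tag{6}$$
*In particular, each of the following holds with probability at least $1-1/p$.*

*(a) If $\beta^*$ is $s$-sparse, $s\le p$ and $\ell(s)\le cn$, then the risk is at most $C\sigma^2s\log(ep/s)/n$, and $N\le Cs$.*

*(b) Suppose $t_k\le B^2k^{1-2\gamma}$ for all $k\ge1$, where $\gamma>1/2$ and $B>0$. Let $s_*$ be the least $s\ge1$ with $B^2s^{1-2\gamma}\le\sigma^2\ell(s)/n$. If $\ell(s_*)\le cn$, then the risk is at most $C\sigma^2\ell(s_*)/n$, and $N\le Cs_*$. Moreover, one always has*
$$\frac{\sigma^2\ell(s_*)}n\le2B^{1/\gamma}\Big(\frac{\sigma^2\ell(1)}n\Big)^{1-\frac1{2\gamma}}+\frac{2\sigma^2\ell(1)}n,\qquad \ell(1)=1+\log(p+1). \tag{7}$$

Every $\gamma$-sparse vector in the sense of [20] satisfies the tail condition in (b); see §6. By (7), the condition $\ell(s_*)\le cn$ holds eventually if $\log(p)/n\to0$ and $B/\sigma$ stays bounded. So Corollary 4 recovers both rates of [20, Theorem 1.8] without the three extra requirements listed in §1. It also settles the range $1/2<\gamma<1$.

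The rate in (a) is minimax for standard Gaussian design and Gaussian noise [17, 22]. The usual Fano proof of this lower bound needs only $s$-sparse vectors with $|\beta|_2^2\le\sigma^2\ell(s)/n$. For $s=s_*-1$, such vectors satisfy the tail condition in (b). Hence the rate in (b) is also minimax whenever $2\le s_*\le p$.

**Scope.** The numerical constants are not optimised and are not tuning advice. The required size of $A$ depends on $K$ or $\kappa$, much as the scaled-Lasso penalty in [20] depends on $\bar\sigma/\sigma$. Theorem 1.2 of [20] needs no eigenvalue condition and is not implied by our results. It compares with the best iterate rather than the best subset, has leading constant $7$, and contains the error of the noise estimator.

## 3. Proof of Theorem 1

We use one standard fact (compare [7, 18]). If $|J_m\cup S|\le k$ and $\varphi(k)>0$, then
$$\|P_{J_m\cup S}\,y-F_m\|^2\le\frac1{\varphi(k)}\sum_{j\in S}\langle r_m,g_j\rangle^2\le\frac{|S|\,\lambda_m^2}{\varphi(k)} . \tag{8}$$
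To see this, write $P_{J_m\cup S}\,y-F_m=P_{J_m\cup S}\,r_m=Ga$ with $a$ supported in $J_m\cup S$. Since $r_m\perp g_j$ for $j\in J_m$, we have $\|Ga\|^2=\sum_{j\in S}a_j\langle r_m,g_j\rangle$. Now apply Cauchy–Schwarz and $|a|_2^2\le\|Ga\|^2/\varphi(k)$.

### 3.1 Two lemmas

The first lemma removes the logarithm. It replaces the dyadic induction of [23] by a form of Hardy's inequality.

**Lemma 5.** *Let $\beta$ be $s$-sparse, and let $T_0\supseteq\dots\supseteq T_M$ be nonempty subsets of its support. Put $a_m=|\beta_{T_m}|_1$ and $b_m=|\beta_{T_m}|_2$. If, for some $H\ge0$,*
$$\sum_{i<m}a_i^{-2}\le H\,b_m^{-2}\qquad(0\le m\le M),$$
*then $M+1\le(4H+1)s$.*

*Proof.* Put $T_{M+1}=\emptyset$, $a_{M+1}=b_{M+1}=0$ and $c_m=a_m^2-a_{m+1}^2\ge0$. Since $a_i^2=\sum_{m=i}^Mc_m$,
$$M+1=\sum_{m=0}^Mc_m\sum_{i\le m}a_i^{-2}\le\sum_{m=0}^M\frac{c_m}{a_m^2}+H\sum_{m=0}^M\frac{c_m}{b_m^2}.$$
The first sum on the right has at most $s$ nonzero terms, each at most $1$.

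For the second sum, let $h_m=a_m^2/b_m^2$ for $m\le M$, and $h_{M+1}=0$. Fix $m\le M$ and let $u=a_m/b_m^2$. Then
$$h_m=2ua_m-u^2b_m^2,\qquad h_{m+1}\ge2ua_{m+1}-u^2b_{m+1}^2,\qquad \frac{c_m}{b_m^2}\le2u(a_m-a_{m+1}).$$
Consequently
$$\frac{c_m}{b_m^2}+h_m-h_{m+1}\le\sum_{j\in T_m\setminus T_{m+1}}\big(4u|\beta_j|-u^2\beta_j^2\big)\le4\,|T_m\setminus T_{m+1}| .$$
Summing over $m$ gives $\sum_m c_m/b_m^2\le4s$. ∎

For the rest of the proof, let $\varphi=\varphi(37q)$, so that $s\le s/\varphi\le q$. Let $S$ be the support of $\beta$.

The second lemma is a Lebesgue inequality with constant $3$ for a *projection* of $y$. The part of $y$ that is projected away is not multiplied by $3$, which will allow us to reach constant one.

**Lemma 6.** *Let $k\ge17q$, $z=P_{J_k\cup S}\,y$ and $\eta=\|z-G\beta\|$. Then $\|z-F_{17q}\|\le3\eta$.*

*Proof.* For $m\le k$ put $\zeta_m=\|z-F_m\|$. The vector $y-z$ is orthogonal to $g_j$ for all $j\in J_k\cup S$. Therefore
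$$R_m=\zeta_m^2+\|y-z\|^2,\qquad \langle z-F_m,g_j\rangle=\langle r_m,g_j\rangle\quad(j\in J_k\cup S). \tag{9}$$

Let $M=17q$ and suppose that $\zeta_M>3\eta$. Then $\zeta_m>3\eta$ for all $m\le M$. Put $T_m=S\setminus J_m$, and define $a_m,b_m$ as in Lemma 5. By (9), $z-F_m$ is orthogonal to $g_j$ for $j\in J_m$, and hence to $F_m$. So for $m\le M$,
$$\zeta_m^2=\langle z-F_m,G\beta\rangle+\langle z-F_m,z-G\beta\rangle\le\lambda_ma_m+\tfrac13\zeta_m^2 .$$
Thus $\lambda_ma_m\ge\frac23\zeta_m^2>0$, and in particular $T_m\neq\emptyset$.

As in DeVore and Temlyakov [9], we pass to reciprocals. By (1) and (9), for $m<M$,
$$\frac1{\zeta_{m+1}^2}-\frac1{\zeta_m^2}\ge\frac{\lambda_m^2}{\zeta_m^4}\ge\frac4{9a_m^2}.$$

The vector $G\beta-F_m$ has a coefficient vector that is supported in $J_m\cup S$ and agrees with $\beta$ on $T_m$. Therefore
$$\sqrt\varphi\,b_m\le\|G\beta-F_m\|\le\eta+\zeta_m\le\tfrac43\zeta_m .$$
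The last two displays give, for $m\le M$,
$$\sum_{i<m}a_i^{-2}\le\frac9{4\zeta_m^2}\le\frac4{\varphi\,b_m^2}.$$
Lemma 5 now yields $17q+1\le(16/\varphi+1)s\le17q$, a contradiction. ∎

### 3.2 Completion of the proof

Choose $k\in\{17q,\dots,36q\}$ minimising $\lambda_k$. Define $z$ and $\eta$ as in Lemma 6, and put $\zeta=\|z-F_k\|$. By (8),
$$\zeta^2\le q\lambda_k^2 .$$
Fix $m\ge36q$ and put $d^2=\|F_m-F_k\|^2=R_k-R_m$. By (1), each step from time $17q$ to time $36q$ lowers $R$ by at least $\lambda_k^2$. There are two cases.

- If $k\le34q$, then $d^2\ge2q\lambda_k^2\ge2\zeta^2$.
- If $k>34q$, then Lemma 6 and (9) give $9\eta^2\ge\|z-F_{17q}\|^2\ge\zeta^2+17q\lambda_k^2\ge18\zeta^2$.

In both cases $\eta^2+d^2\ge2\zeta^2$. By Pythagoras,
$$D:=\|y-G\beta\|^2-R_m=\eta^2+d^2-\zeta^2 .$$
Hence $\zeta^2\le D$ and $\eta^2+d^2\le2D$. It follows that
$$\|F_m-G\beta\|\le\zeta+d+\eta\le\sqrt D+\sqrt{2(d^2+\eta^2)}\le3\sqrt D .$$
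This is the claim of Theorem 1. ∎

### 3.3 The order $s/\varphi$ is necessary

Let $d\ge2$ be an integer and $a=d^{-1/2}$. Take orthonormal vectors $u,v,e_1,\dots,e_d$, and consider the dictionary
$$g_\pm=\sqrt{1-a^2/4}\;v\pm\tfrac a2u,\qquad h_i=au+\sqrt{1-a^2}\,e_i\quad(1\le i\le d).$$
The target $u=(g_+-g_-)/a$ is $2$-sparse.

The squared norm of $c_+g_++c_-g_-+\sum_it_ih_i$ is $E_1+E_2+E_3$, where
$$E_1\ge\tfrac12(c_++c_-)^2,\qquad E_2=\Big(\tfrac a2(c_+-c_-)+a\sum_it_i\Big)^2,\qquad E_3\ge\tfrac12|t|_2^2 .$$
Since $|a\sum_it_i|\le|t|_2$, we get $c_+^2+c_-^2+|t|_2^2\le E_1+4dE_2+(8d+2)E_3$. So all sparse eigenvalues are at least $\varphi_0=1/(9d)$.

Suppose OMP has so far selected exactly the $h_i$ with $i\in I$. The residual is then a positive multiple of $u-a(1-a^2)^{-1/2}\sum_{i\in I}e_i$. Its absolute correlation with any unselected $h_i$ is twice that with $g_\pm$. So OMP selects all $d$ vectors $h_i$ first, and the residual is still nonzero afterwards.

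For even $s$, take the orthogonal sum of $s/2$ copies of this dictionary and target. The target is $s$-sparse, yet $R_m>0$ for all $m\le sd/2=s/(18\varphi_0)$.

## 4. A deterministic inequality at the stopping time

We use the following elementary properties of $\ell$. The functions $\ell(t)$ and $\ell(t)/\sqrt t$ are increasing. The function $\ell(t)/t$ is decreasing, so $\ell$ is subadditive. Finally, $\ell(j)\ge j$ and $\binom pj\le e^{\ell(j)}$.

By construction, $\tau$ minimises $\operatorname{crit}$ on $\{0,\dots,N\}$, and
$$N=\min(\tau+w_\tau,\bar m). \tag{10}$$
Indeed, "$\ge$" is the halting condition. If $N>\tau+w_\tau$, the procedure would already have halted at step $\tau+w_\tau$.

**Proposition 7.** *Suppose $s\le q\,\varphi(38q)$ and $\theta\le1/42$. For either rule, every $y$ and every $s$-sparse $\beta$,*
$$\Big(1+\tfrac12\operatorname{pen}(\tau)\Big)R_\tau+\tfrac1{18}\|F_\tau-G\beta\|^2\le(1+42\,\theta)\,\|y-G\beta\|^2 . \tag{11}$$

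*Proof.* Let $k=1$ for Rule I and $k=s$ for Rule II. Then $k\le s\le q$ and $\theta=q\operatorname{pen}(k)/k$. Hence $\operatorname{pen}(k)\le\theta$ and $\operatorname{pen}(jq)\le j\theta$ for $j\ge1$. In particular $37q\le\bar m$.

Put $D=\|y-G\beta\|^2-R_\tau$. It suffices to prove
$$D\ge\tfrac1{18}\|F_\tau-G\beta\|^2+\big(\tfrac12\operatorname{pen}(\tau)-21\theta\big)R_\tau . \tag{12}$$
Indeed, (12) and $21\theta\le\frac12$ give $R_\tau\le2\|y-G\beta\|^2$. Using this bound in the term $21\theta R_\tau$ gives (11).

*Case 1: $\tau\ge36q$.* Theorem 1 at time $\tau$ gives $D\ge\frac19\|F_\tau-G\beta\|^2$. Theorem 1 at time $36q$, together with $\operatorname{crit}(\tau)\le\operatorname{crit}(36q)$, gives
$$D\ge R_{36q}-R_\tau\ge\big(e^{\operatorname{pen}(\tau)-\operatorname{pen}(36q)}-1\big)R_\tau\ge(\operatorname{pen}(\tau)-36\theta)R_\tau .$$
Averaging the two bounds proves (12).

*Case 2: $\tau<36q$.* Let $S$ be the support of $\beta$. We first find a set $U\supseteq J_\tau\cup S$ with
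$$\|P_Uy-F_\tau\|^2\le2\theta R_\tau . \tag{13}$$

If $w_\tau<k$, then we are using Rule II and $Z_s(\tau)\le\operatorname{pen}(s)R_\tau$. Take $U=J_\tau\cup S$. By (8), the left side of (13) is at most $(q/s)Z_s(\tau)\le\theta R_\tau$.

If $w_\tau\ge k$, then $\tau+k\le N$ by (10), so $\operatorname{crit}(\tau+k)\ge\operatorname{crit}(\tau)$. By subadditivity,
$$R_\tau-R_{\tau+k}\le(1-e^{-\operatorname{pen}(k)})R_\tau\le\operatorname{pen}(k)R_\tau .$$
By (1), some $m\in\{\tau,\dots,\tau+k-1\}$ has $\lambda_m^2\le\operatorname{pen}(k)R_\tau/k$. Take $U=J_m\cup S$, so that $|U|\le38q$. By (8),
$$\|P_Uy-F_\tau\|^2=(R_\tau-R_m)+\|P_Uy-F_m\|^2\le\operatorname{pen}(k)R_\tau+q\lambda_m^2\le2\theta R_\tau .$$
This proves (13).

Now put $\zeta=\|P_Uy-F_\tau\|$ and $\eta=\|P_Uy-G\beta\|$. Then $D=\eta^2-\zeta^2$ and
$$\|F_\tau-G\beta\|^2\le(\eta+\zeta)^2\le18\eta^2+\tfrac{18}{17}\zeta^2 .$$
Therefore
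$$D\ge\tfrac1{18}\|F_\tau-G\beta\|^2-\tfrac{18}{17}\zeta^2\ge\tfrac1{18}\|F_\tau-G\beta\|^2-3\theta R_\tau .$$
Since $\frac12\operatorname{pen}(\tau)\le18\theta$ in this case, (12) follows. ∎

## 5. Proofs of the oracle inequalities

The quadratic margin in (11) absorbs the stochastic cross term. This use of a margin comes from the analysis of Audibert's star estimator [1, 14].

### Proof of Theorem 2

In this proof, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and a subscript $n$ denotes the empirical versions. Fix an $s$-sparse $\beta$ with $L(\beta)=L_s$.

**The good event.** We use [21, Theorem 5.39 and Remark 5.40], applied to an $L^2$-orthonormal basis. Let $V$ be a fixed subspace of the span in (3), of dimension at most $d$, and let $u\ge0$. With probability at least $1-2e^{-u}$,
$$|\langle h,h'\rangle_n-\langle h,h'\rangle|\le\max(\delta,\delta^2)\,\|h\|\,\|h'\|\quad\text{for all }h,h'\in V,$$
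where $\delta=C_K\sqrt{(d+u)/n}$ and $C_K$ depends only on $K$.

Apply this to $V_J=\operatorname{span}(Y,f_\beta,X^{(i)}:i\in J)$, for each $J$ of size $j$ with $\operatorname{pen}(j)\le2$. Take $d=j+2$ and $u=\ell(j)+j+1+x$, so that $d+u\le4(\ell(j)+x)$. Put
$$C_1=\max(1,4C_K^2),\qquad A_0=4800\,C_1,\qquad \delta_j^2=C_1\frac{\ell(j)+x}n .$$
For these $j$ we have $\delta_j^2\le3C_1/A\le40^{-2}$. The total failure probability is at most $2e^{-x}\sum_{j\ge0}e^{-j-1}\le2e^{-x}$. On the remaining event,
$$|\langle h,h'\rangle_n-\langle h,h'\rangle|\le\delta_{|J|}\|h\|\|h'\|\qquad\big(h,h'\in V_J,\ \operatorname{pen}(|J|)\le2\big). \tag{14}$$

We work on this event. Since $\operatorname{pen}(38q)\le1$, the normalised empirical design satisfies $\varphi(38q)\ge\frac{39}{41}\Phi(38q)\ge s/q$. So Proposition 7 applies.

**Proof of (4).** Put $h=f_{\hat\beta}-f_\beta$, $\hat\xi=Y-f_{\hat\beta}$ and $\xi=Y-f_\beta=\hat\xi+h$. All three lie in $V_{J_\tau}$. Write $\hat L=L(\hat\beta)=\|\hat\xi\|^2$, and note that $R_\tau=\|\hat\xi\|_n^2$.

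The identity $\|\hat\xi\|^2-\|\xi\|^2=-\|h\|^2-2\langle\hat\xi,h\rangle$ holds for both inner products. So (14) and (11) give
$$\begin{aligned}
\hat L-L_s&\le R_\tau-\|\xi\|_n^2+\delta_\tau\|h\|^2+2\delta_\tau\hat L^{1/2}\|h\|\\
&\le42\theta\|\xi\|_n^2-\tfrac12\operatorname{pen}(\tau)R_\tau-\tfrac1{18}\|h\|_n^2+\delta_\tau\|h\|^2+2\delta_\tau\hat L^{1/2}\|h\|\\
&\le44\theta L_s-0.48\operatorname{pen}(\tau)\hat L-\tfrac1{40}\|h\|^2+2\delta_\tau\hat L^{1/2}\|h\|\\
&\le44\theta L_s-0.48\operatorname{pen}(\tau)\hat L+40\,\delta_\tau^2\hat L .
\end{aligned}$$
The third line uses (14) with $\delta_\tau\le1/40$. Since $40\delta_\tau^2\le\operatorname{pen}(\tau)/120+40C_1x/n$, we obtain
$$\big(1+\tfrac13\operatorname{pen}(\tau)\big)\hat L\le(1+44\theta)L_s+\frac{40C_1x}n\,\hat L .$$
Because $40C_1x/n\le1/120$ and $\theta\le1/42$, this implies $\hat L\le3L_s$. Substituting into the last term proves (4), with $C=120C_1$.

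**Proof of (5).** The bound for Rule I is (10). For Rule II, let $w=w_\tau$. By (10), $\ell(N)\le\ell(\tau)+\ell(w)$, so we may assume $w\ge2$. Then some set $T$ with $|T|\le w$ satisfies
$$\operatorname{pen}(w)R_\tau<\sum_{j\in T}\frac{\langle\hat\xi,X^{(j)}\rangle_n^2}{\|X^{(j)}\|_n^2}. \tag{15}$$

Put $\Lambda=\lambda_{\max}(\Gamma)$. The $L^2$-projection of $\hat\xi$ onto the span of all covariates has squared norm $\hat L-L^*$. Also $\operatorname{pen}(\tau+w)\le2$, so (14) applies to $J_\tau\cup T$. For every unit vector $a$ supported in $T$, we therefore have
$$\langle\hat\xi,a^\top X\rangle_n\le\sqrt\Lambda\,\big((\hat L-L^*)^{1/2}+\delta_{\tau+w}\hat L^{1/2}\big).$$
Take the supremum over $a$ and insert it into (15), using $\|X^{(j)}\|_n^2\ge\frac{39}{40}$ and $R_\tau\ge\frac{39}{40}\hat L$. This gives
$$\operatorname{pen}(w)\hat L\le3\Lambda\big(\hat L-L^*+\delta_{\tau+w}^2\hat L\big).$$
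Since $A\ge4800C_1\Lambda$,
$$1600\,C_1\ell(w)\le n\frac{\hat L-L^*}{\hat L}+C_1\big(\ell(\tau)+\ell(w)+x\big).$$
Hence $\ell(w)\le n(\hat L-L^*)/L^*+\ell(\tau)+x$, which proves (5). ∎

### Proof of Theorem 3

Fix an $s$-sparse $\beta$ attaining $\Delta_s$. Let $\Pi_V$ be the orthogonal projection onto a fixed subspace $V\subseteq\mathbb R^n$ of dimension at most $d$. With an independent standard Gaussian vector $W$,
$$\mathbb E\exp\frac{|\Pi_V\varepsilon|_2^2}{4\bar\sigma^2}=\mathbb E\exp\frac{\varepsilon^\top\Pi_VW}{\sqrt2\,\bar\sigma}\le\mathbb E\exp\frac{|\Pi_VW|_2^2}4\le2^{d/2}.$$
So $n\|\Pi_V\varepsilon\|_n^2\le\bar\sigma^2(2d\log2+4u)$ with probability at least $1-e^{-u}$.

Apply this to $V_J=\operatorname{span}(f,G\beta,g_i:i\in J)$, with $j=|J|$, $d=j+2$ and $u=\ell(j)+j+1+x$. By a union bound, with probability at least $1-e^{-x}$,
$$\|\Pi_{V_J}\varepsilon\|_n^2\le11\,\bar\sigma^2\,\frac{\ell(|J|)+x}n\qquad\text{for all }J .$$
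By Bernstein's inequality, $\frac34\sigma^2\le\|\varepsilon\|_n^2\le\frac54\sigma^2$ with probability at least $1-2e^{-cn/\kappa^2}$.

Work on both events, and put $\nu=\|\Pi_{V_{J_\tau}}\varepsilon\|_n$. Then $\nu^2\le22\bar\sigma^2/A\le\sigma^2/4$. Since $f$ and $F_\tau$ lie in $V_{J_\tau}$, we have $R_\tau\ge\|\varepsilon\|_n^2-\nu^2\ge\sigma^2/2$. Also $\|y-G\beta\|_n^2\le2\Delta_s^2+\frac52\sigma^2$.

Using (11) and the inequality $2\nu t-t^2/18\le18\nu^2$, we get
$$\begin{aligned}
\|F_\tau-f\|_n^2-\Delta_s^2&=R_\tau-\|y-G\beta\|_n^2+2\langle\varepsilon,F_\tau-G\beta\rangle_n\\
&\le42\theta\|y-G\beta\|_n^2-\tfrac12\operatorname{pen}(\tau)R_\tau+18\nu^2\\
&\le105\,\theta(\sigma^2+\Delta_s^2)-\tfrac14\sigma^2\operatorname{pen}(\tau)+198\,\bar\sigma^2\frac{\ell(\tau)+x}n .
\end{aligned}$$
Finally, $A\ge1000\kappa$ gives $198\bar\sigma^2\ell(\tau)/n\le\frac15\sigma^2\operatorname{pen}(\tau)$. ∎

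## 6. Proof of Corollary 4

Since $\mathbb E(\varepsilon\mid X)=0$, a function $h=a\varepsilon+v^\top X$ has $\|h\|_{L^2}^2\ge a^2\sigma^2+c_\lambda|v|_2^2$. Its subgaussian norm is at most an absolute multiple of $|a|\bar\sigma+\rho|v|_2$. So (3) holds with $K$ an absolute multiple of $\bar\sigma/\sigma+\rho/\sqrt{c_\lambda}$. Moreover,
$$\lambda_{\max}(\Gamma)\le\rho^2,\qquad L^*=\sigma^2,\qquad L_s\le\sigma^2+\rho^2t_s,\qquad L(\hat\beta)-L^*=\|f_{\hat\beta}-f^*\|_{L^2}^2 .$$

Take $A\ge A_0\rho^2$, $q=\lceil2s/c_\lambda\rceil\le3s/c_\lambda$ and $x=\ell(s)$. Then $\theta\le3A\ell(s)/(c_\lambda n)$, so Theorem 2 applies when $\ell(s)\le c_\lambda n/(126A)$. Inequality (4) bounds both the risk and $\sigma^2\ell(\tau)/n$ by $C(t_s+\sigma^2\ell(s)/n)$. Inequality (5) then gives (6).

For (a) use $t_s=0$, and for (b) take $s=s_*$. In both cases (6) gives the risk bound and $\ell(N)\le C\ell(s)$, where we may assume $C\ge1$. Since $\ell(t)/\sqrt t$ is increasing, it follows that $N\le C^2s$.

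To prove (7), let $s_0=\lceil(nB^2/(\sigma^2\ell(1)))^{1/(2\gamma)}\rceil$. If $s_*\le s_0$, then $\ell(s_*)\le s_0\ell(1)$. Otherwise $s_*-1\ge s_0\ge1$, and the minimality of $s_*$ gives
$$\frac{\sigma^2\ell(s_*)}n\le\frac{2\sigma^2\ell(s_*-1)}n\le2B^2s_0^{1-2\gamma}\le\frac{2\sigma^2s_0\ell(1)}n .$$
In both cases (7) follows. ∎

It remains to check that $\gamma$-sparsity in the sense of [20] implies the tail condition in (b). That assumption says that $|\beta^*|_2$ is bounded and that $|\beta_J^*|_1\le C_\gamma|\beta_J^*|_2^{\alpha}$ for all $J$, where $\alpha=(2\gamma-2)/(2\gamma-1)<1$. It gives
$$t_{2k}\le\frac1k\Big(\sum_{j>k}|\beta^*_{(j)}|\Big)^2\le\frac{C_\gamma^2\,t_k^{\alpha}}k .$$
So $u_k=k^{2\gamma-1}t_k$ satisfies $u_{2k}\le2^{2\gamma-1}C_\gamma^2u_k^\alpha$. Hence $u_k$ is bounded along the powers of two, by a constant depending only on $\gamma$, $C_\gamma$ and the bound on $|\beta^*|_2$. Since $t_k$ is nonincreasing, $u_k$ is bounded for all $k$.
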